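\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\del}{\smallsetminus}

\begin{document}

\title{Non-evasiveness, weak points and betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-complete to decide whether a two-dimensional simplicial complex is non-evasive. The problem remains hard for order complexes which are shellable and collapsible, and the same holds in every higher dimension. The proof encodes the Betweenness problem in the order in which the points of a finite topological space can be removed. From this construction we also deduce that $n$-collapsibility is NP-complete for every $n\ge 1$, that collapsibility of finite spaces is NP-complete, and that vertex decomposability is NP-complete for shellable contractible $2$-complexes. Finally, we show that it is NP-hard to distinguish non-evasive $2$-complexes from those which are very far from being non-evasive.
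\end{abstract}

\maketitle

\section{Introduction}

Non-evasive complexes originate in the work of J. Kahn, M. Saks and D. Sturtevant on the query complexity of graph properties \cite{KSS}, and they have become a standard device for proving contractibility in combinatorics \cite{Bjo}. A complex is non-evasive if it is a point or if it has a vertex whose link and deletion are both non-evasive. The notion lies between strong collapsibility and collapsibility, and the recognition problem is well understood for these two neighbours. Strong collapsibility can be tested greedily, because the core of a complex is unique \cite{BM2}. Collapsibility can be tested greedily in dimension two, and M. Tancer proved that it is NP-complete in dimension three \cite{Tan}.

In dimension two, non-evasiveness just means that the vertices can be deleted one by one so that each link is a tree. Nevertheless the order of the deletions matters: J.A. Barmak and E.G. Minian exhibited a non-evasive $2$-complex whose core is evasive \cite[Section 6]{BM2}. M. Adamaszek investigated the recognition of families of $2$-complexes defined by vertex deletions, the non-evasive ones among them, and obtained NP-completeness results for related elimination problems \cite{Ada}. As far as we know, the complexity of non-evasiveness itself had not been determined in any fixed dimension $d\ge 2$.

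In this article we prove that the problem is NP-complete in every dimension $d\ge 2$. More precisely, it is NP-hard to distinguish vertex decomposable complexes from evasive ones, even among order complexes which are shellable and collapsible. The closest earlier result is due to X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer and U. Wagner, who proved that shellability and vertex decomposability are NP-complete for pure $2$-complexes \cite{GPPTW}. Their reduction does not apply to our problem. Its two-dimensional instances have nontrivial homology, so they are all evasive, and its contractible instances are cones, so they are all non-evasive. Barycentric subdivision, which is useful in that setting, erases the obstruction we need, since V. Welker proved that it makes every collapsible complex non-evasive \cite{Wel}.

A graph can fail to be a tree by having a cycle or by being disconnected. Deleting vertices can repair the first defect and can cause the second one, and our proof plays one against the other. We arrange that the link of a vertex $c$ contains a cycle through two vertices $x$ and $y$, and that it falls apart when both of them are removed. Then $c$ has to be deleted after one of $x,y$ and before the other. This is the constraint of the Betweenness problem, which is NP-complete by a theorem of J. Opatrny \cite{Opa}. To keep the rest of the link in place we use a finite space of twelve points which can only be dismantled starting from $c$. Pieces with a single entrance of this kind were used for ordinary collapses by R. Malgouyres and A. Franc\'es \cite{MF} and by Tancer \cite{Tan}.

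The construction is carried out with finite topological spaces, and this yields several further results. In the hierarchy of $n$-collapses of \cite{BM2}, the level $n=0$ of strong collapses turns out to be the only tractable one, unless $\mathrm{P}=\mathrm{NP}$. The same is true of the hierarchy of dismantlings of graphs of E. Fieux and B. Jouve \cite{FJ}. Collapsibility of finite spaces, in the sense of \cite{BM1}, is NP-complete already in height two. In the last section we show that the smallest complex to which a given $2$-complex can be reduced by deleting vertices with non-evasive links cannot be found even approximately.

\section{Deleting vertices}

All complexes are finite. As the input of an algorithm, a complex is given by the list of its simplices. In a fixed dimension this is polynomially equivalent to giving the maximal ones. We write $\lk_K(v)$ for the link of a vertex $v$ of $K$, and $K\del v$ for the full subcomplex spanned by the other vertices. The link of an isolated vertex is the empty complex. Trees are nonempty, but they may consist of a single vertex.

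\begin{definition}
A complex $K$ is \textit{non-evasive} if it is a point or if it has a vertex $v$ such that $\lk_K(v)$ and $K\del v$ are non-evasive. Otherwise it is \textit{evasive}. In particular the empty complex is evasive.

Following \cite{BM2}, $K$ is \textit{$0$-collapsible}, or \textit{strong collapsible}, if it can be reduced to a point by successively deleting vertices whose links are cones. It is \textit{$(n+1)$-collapsible} if it can be reduced to a point by successively deleting vertices whose links are $n$-collapsible.
\end{definition}

An $n$-collapsible complex is $(n+1)$-collapsible, and a complex is non-evasive if and only if it is $n$-collapsible for some $n$ \cite[Section 5]{BM2}. In dimension at most one, all these notions describe the trees.

Given an ordering $v_1,\ldots,v_s$ of the vertices of $K$, the \textit{residual link} of $v_i$ is its link in the full subcomplex spanned by $v_i,\ldots,v_s$. Thus a $2$-complex is non-evasive if and only if, for some ordering, the residual links of all the vertices but the last are trees. In this case it is $1$-collapsible.

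\begin{definition}
A pure complex $K$ is \textit{vertex decomposable} if it is a simplex, possibly empty, or if it has a vertex $v$ such that $\lk_K(v)$ and $K\del v$ are vertex decomposable and $\dim (K\del v)=\dim K$.
\end{definition}

Vertex decomposable complexes are shellable \cite{PB}, so their reduced homology vanishes below the top dimension. The next fact is well known.

\begin{lemma}\label{vdne}
An acyclic vertex decomposable complex is non-evasive.
\end{lemma}
\begin{proof}
This is clear for a nonempty simplex. Otherwise let $d=\dim K$ and let $v$ be as in the definition. In the exact sequence
$$0\to \widetilde H_d(K\del v)\to \widetilde H_d(K)\to \widetilde H_{d-1}(\lk_K(v))\to \widetilde H_{d-1}(K\del v)$$
the last group is trivial. Hence $K\del v$ and $\lk_K(v)$ are acyclic, and they are non-evasive by induction.
\end{proof}

We will take $2$-complexes apart and build them up by means of the following two moves.

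\begin{definition}
A vertex of a $2$-complex is \textit{removable} if its link is a tree with at least one edge. We say that $K$ \textit{peels} to $L$ if $L$ is obtained from $K$ by successively deleting removable vertices.

We say that $K$ is obtained from $L$ by \textit{gluing a triangle} $\tau$ if $K=L\cup\tau$ and the subcomplex $L\cap \tau$ is the union of exactly one or exactly two edges of $\tau$.
\end{definition}

Gluing a triangle is both a shelling step and a simplicial expansion. Therefore a complex obtained from a triangle by gluing triangles is pure, shellable and collapsible.

\begin{lemma}\label{peel}
\
\begin{enumerate}
\item[(a)] If $K$ peels to $L$, then $K$ is obtained from $L$ by gluing triangles.
\item[(b)] If $K$ peels to a triangle, then it is vertex decomposable and $1$-collapsible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be removable. Order the edges of $\lk_K(v)$ so that every initial segment forms a tree, and add to $K\del v$ the cones with apex $v$ over these edges, in this order. The first triangle is glued along one edge and each of the others along two. This proves (a).

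A tree with at least one edge is vertex decomposable, as one sees by deleting leaves. So if $K\del v$ is a vertex decomposable $2$-complex, $K$ is pure and vertex decomposable. Since trees are strong collapsible, (b) follows by induction.
\end{proof}

To raise the dimension we use the suspension $\Sigma K$, the join of $K$ with a discrete complex of two points. The first part of the next lemma is a special case of a result of Welker on joins \cite{Wel}.

\begin{lemma}\label{susp}
\
\begin{enumerate}
\item[(a)] If $\Sigma K$ is non-evasive, so is $K$.
\item[(b)] If $K$ is $1$-collapsible, collapsible, shellable or vertex decomposable, then $\Sigma K$ has the same property.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we use induction on the number of vertices of $K$. Let $v$ be a vertex of $\Sigma K$ with non-evasive link and deletion. If $v$ is one of the two new vertices, its link is $K$ and we are done. Otherwise the link is $\Sigma \lk_K(v)$ and the deletion is $\Sigma(K\del v)$. By induction $\lk_K(v)$ and $K\del v$ are non-evasive, and so is $K$.

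The suspension of a strong collapsible complex is strong collapsible \cite[Section 2]{BM2}. Hence the deletions which $1$-collapse $K$ to a point also $1$-collapse $\Sigma K$ to a path. The remaining assertions of (b) are standard properties of joins \cite{PB,Wel}.
\end{proof}

\begin{remark}\label{np}
Non-evasiveness, $n$-collapsibility and vertex decomposability belong to NP. A certificate is the binary tree which records the recursion. Each inner node is a complex with a chosen vertex, and its children are the link and the deletion. Counting the empty simplex, the number of simplices of a complex is the sum of the corresponding numbers for the link and the deletion. Thus the tree has at most as many leaves as $K$ has simplices, and it can be checked in polynomial time.
\end{remark}

\section{A finite space with a single weak point}

We identify finite $T_0$-spaces with finite posets \cite{Sto}. The \textit{order complex} $\K(X)$ has as simplices the chains of $X$, and its dimension is the \textit{height} of $X$. Note that $\K(X)\del x=\K(X\del\{x\})$ and that the link of $x$ in $\K(X)$ is the order complex of the subspace $\hat C_x$ of the other points comparable with $x$. A point $x$ is a \textit{weak point} if $\hat C_x$ is contractible. The space $X$ is \textit{collapsible} if it can be reduced to a point by removing weak points one at a time \cite{BM1}.

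\begin{theorem}[Barmak and Minian {\cite[Section 5]{BM2}}]\label{bm}
A finite $T_0$-space $X$ is collapsible if and only if $\K(X)$ is $1$-collapsible.
\end{theorem}

From now on, links, residual links and removable points of a space of height two are those of its order complex. We denote paths and cycles by listing their vertices.

\begin{definition}
Let $D$ be the space of Figure \ref{figD}. Its twelve points and its cover relations are
\begin{gather*}
q,r<e,\qquad p,q<a_1,a_3,\qquad p,r<a_2,a_4,\\
e,a_i,a_{i+1}<b_i\quad (i=1,2,3),\qquad a_1,a_4<c.
\end{gather*}
We call $c$ the \textit{key} of $D$.
\end{definition}

\begin{figure}[h]
$$\xymatrix@C=26pt@R=30pt{
b_1 \ar@{-}[d] \ar@{-}[dr] \ar@{-}[drr] & b_2 \ar@{-}[d] \ar@{-}[dr] \ar@{-}[drr] & & b_3 \ar@{-}[dl] \ar@{-}[d] \ar@{-}[dr] & c \ar@{-}[dllll] \ar@{-}[d] \\
a_1 \ar@{-}[dr] \ar@{-}[drr] & a_2 \ar@{-}[dr] \ar@{-}[drr] & e \ar@{-}[dl] \ar@{-}[dr] & a_3 \ar@{-}[dl] \ar@{-}[dll] & a_4 \ar@{-}[dl] \ar@{-}[dll] \\
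& q & p & r &
}$$
\caption{The space $D$.}\label{figD}
\end{figure}

This is a model of a familiar variant of the dunce hat. Take a square, identify three of its sides with one edge $e$, and subdivide it from an interior point $p$. The space $D$ is the face poset of this cell complex with the free side omitted.

\begin{lemma}\label{lock}
\
\begin{enumerate}
\item[(a)] The link of the key is the path $q\,a_1\,p\,a_4\,r$. The link of any other point of $D$ contains a cycle.
\item[(b)] The space $D\del\{c\}$ peels to the edge $a_1b_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The link of $c$ is read from the definition. Each of $e,a_1,a_2,a_3,a_4$ has two points below it and at least two above it, so its link contains a $4$-cycle. One of $a_i,a_{i+1}$ covers $p$ and $q$ and the other covers $p$ and $r$. Together with $e$ and the three minimal points they form a hexagon, which is the link of $b_i$. Finally, the links of $q$, $r$ and $p$ contain respectively the cycles
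$$e\,b_2\,a_3\,b_3,\qquad e\,b_1\,a_2\,b_2,\qquad a_1\,b_1\,a_2\,b_2\,a_3\,b_3\,a_4\,c.$$

For (b), delete the following points from left to right. Under each of them we write its link at that moment, which is always a path.
$$\begin{array}{c|c|c|c|c|c|c|c|c}
a_4 & b_3 & a_3 & b_2 & e & r & a_2 & p & q\\ \hline
p\,b_3\,r & r\,e\,q\,a_3\,p & p\,b_2\,q & q\,e\,r\,a_2\,p & q\,b_1\,r & a_2\,b_1 & p\,b_1 & a_1\,b_1 & a_1\,b_1
\end{array}$$
Only $a_1$ and $b_1$ remain.
\end{proof}

\section{The space associated to a system}

In this section we assemble copies of $D$ in order to impose conditions on the order in which certain points are deleted.

\begin{definition}
A \textit{system} $S$ consists of a finite set $V$ of \textit{elements}, a disjoint finite set $C$ of \textit{keys}, and two \textit{clasps} for each key. Each clasp has one or two \textit{ends}, which are elements of $V$. The system is \textit{full} if every clasp has two ends.

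A linear order on $V\cup C$ \textit{respects} a key $c$ of a full system if, for each of the two clasps of $c$, one end comes before $c$ and the other comes after it.
\end{definition}

\begin{definition}
The space $X(S)$ associated to a system $S$ has the following points:
\begin{itemize}
\item the elements, the keys, and three additional points $u,h,w$;
\item for each clasp $t$ of a key $c$, a copy $D^t$ of $D$ whose key is identified with $c$ and whose other points $p^t,q^t,\ldots,b_3^t$ are new;
\item for each clasp $t$ and each end $x$ of $t$, two new points $m^{t,x}$ and $n^{t,x}$.
\end{itemize}
The order is generated by the orders of the spaces $D^t$, the relations
$$z<h \quad (z\in V\cup\{u\}),\qquad\qquad h<z\quad (z\in C\cup\{w\}),$$
and, for each end $x$ of each clasp $t$, the relations
$$x<a_1^t,\qquad x<m^{t,x}<b_1^t,\qquad m^{t,x}<n^{t,x},\qquad h<n^{t,x}.$$
\end{definition}

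The space $X(S)$ has height two. The elements are minimal, the keys and the points $n^{t,x}$ are maximal, and $h$ and the points $m^{t,x}$ lie in the middle level. Each $D^t$ is a subspace, and the only points of $D^t$ which are comparable with points outside $D^t$ are $a_1^t$, $b_1^t$ and the key. If $V$ and $C$ are empty, $\K(X(S))$ is the triangle $\{u,h,w\}$.

\begin{remark}\label{links}
Let $H$ be the star which joins $h$ to the points of $V\cup\{u\}$. The link of $n^{t,x}$ is the union of $H$ and the edge $x\,m^{t,x}$, so $n^{t,x}$ is removable. The link of a key $c$ is the union of $H$ and, for each of its two clasps $t$, the path
$$Q^t=q^t\,a_1^t\,p^t\,a_4^t\,r^t$$
and the edges which join $a_1^t$ to the ends of $t$.
\end{remark}

The points $u$, $w$, $m^{t,x}$ and $n^{t,x}$ play no role in the obstruction. They serve to keep the complex pure while it is taken apart, as the next lemma shows.

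\begin{lemma}\label{steps}
Let $S$ be a system.
\begin{enumerate}
\item[(a)] Let $x$ be an element such that every clasp having $x$ as an end has two ends. Let $S\del x$ be the system obtained by removing $x$ from $V$ and from the clasps. Then $X(S)$ peels to $X(S\del x)$.
\item[(b)] Let $c$ be a key whose clasps have one end each. Let $S\del c$ be the system obtained by removing $c$ and its clasps. Then $X(S)$ peels to $X(S\del c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each clasp $t$ with end $x$, delete first $n^{t,x}$, which is removable by Remark \ref{links}, and then $m^{t,x}$, whose link has become the edge $x\,b_1^t$. Now the link of $x$ consists of the star which joins $h$ to the remaining points above it, together with a path $c\,a_1^t\,b_1^t$ attached at the key $c$ of each clasp $t$ with end $x$. This is a tree containing the edge $h\,w$, so we can delete $x$. The only point below a deleted middle point was $x$. Hence the order induced on the remaining points is that of $X(S\del x)$.

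(b) By Remark \ref{links}, the link of $c$ consists of the star $H$ and two disjoint paths, each joined to $H$ by a single edge. Thus $c$ is removable, and we delete it. Let $t$ be one of its clasps and let $y$ be the end of $t$. The nine points which are deleted in Lemma \ref{lock}(b) are comparable only with points of $D^t$, so they can be deleted from $D^t$ in the same way. Next delete $a_1^t$, $b_1^t$, $m^{t,y}$ and $n^{t,y}$, in this order. Their links are
$$y\,b_1^t,\qquad y\,m^{t,y},\qquad y\,n^{t,y},\qquad H.$$
Do the same with the other clasp. Every point above a deleted middle point has been deleted too, so the order induced on the remaining points is that of $X(S\del c)$.
\end{proof}

\begin{proposition}\label{always}
For every system $S$, the complex $\K(X(S))$ is obtained from the triangle $\{u,h,w\}$ by gluing triangles. In particular it is shellable and collapsible.
\end{proposition}
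\begin{proof}
We use induction on the number of clasps with two ends. If there are none, Lemma \ref{steps} allows us to remove all the keys and then all the elements, and the result follows from Lemma \ref{peel}(a).

Otherwise let $t$ be a clasp with two ends, let $c$ be its key and let $x$ be one of its ends. Let $S_0$ be the system in which $x$ is still an element but is no longer an end of $t$. The triangles of $\K(X(S))$ which are not in $\K(X(S_0))$ are
$$\{x,a_1^t,c\},\qquad \{x,a_1^t,b_1^t\},\qquad \{x,m^{t,x},b_1^t\},$$
and those which contain $n^{t,x}$. Add the first three in this order. The first one is glued along the edges $x\,c$ and $a_1^t\,c$; note that $x<h<c$ in $X(S_0)$. The second one is glued along $x\,a_1^t$ and $a_1^t\,b_1^t$, and the third one along $x\,b_1^t$. The result is $\K(X(S))\del n^{t,x}$. Since $n^{t,x}$ is removable, Lemma \ref{peel}(a) completes the induction.
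\end{proof}

Thus neither the homotopy type nor shellability carries any information about the system. We now show that the possible orders of deletion do.

\begin{proposition}\label{complete}
If a full system $S$ has a linear order which respects all its keys, then $X(S)$ peels to the triangle $\{u,h,w\}$.
\end{proposition}
\begin{proof}
Remove the elements and the keys in the given order, using Lemma \ref{steps}. Suppose that we reach an element $x$, and that $x$ is an end of a clasp which is still present. The key of this clasp comes after $x$, so the other end comes after the key and has not been removed. Hence part (a) applies. When we reach a key, each of its clasps has lost exactly one end, and part (b) applies.
\end{proof}

\begin{proposition}\label{sound}
Let $S$ be a full system. Suppose that the points of $X(S)$ are ordered in such a way that the residual link of every point other than $u$ and $w$ is a tree or is empty. Then the induced order on $V\cup C$ respects all the keys with at most one exception.
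\end{proposition}
\begin{proof}
Let $t$ be a clasp of a key $c$. The residual link of the first point of $D^t$ contains its whole link in $D^t$. By Lemma \ref{lock}(a), this first point must be $c$.

It follows that the residual link of $c$ contains the paths $Q^t$ and $Q^{t'}$ of both clasps of $c$. It is therefore a tree, and in particular it is connected. By Remark \ref{links}, the only edges which leave $Q^t$ go to the ends of $t$. Hence at least one end of $t$ comes after $c$, and the same holds for $t'$.

Suppose now that $c$ is not respected. Then both ends $x,y$ of one of its clasps, say $t$, come after $c$. The point $h$ must come before $c$, for otherwise the residual link of $c$ would contain the cycle $h\,x\,a_1^t\,y$. If another key $c'$ came after $h$, the residual link of $h$ would contain the cycle $x\,c\,y\,c'$. Thus $c$ is the only key which comes after $h$. At most one key has this property.
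\end{proof}

\section{From betweenness to evasiveness}

An instance $I$ of the \textit{Betweenness problem} consists of a finite set $V$ and a list of ordered triples $(x,y,z)$ of distinct members of $V$. It is \textit{satisfiable} if $V$ has a linear order in which $y$ lies between $x$ and $z$ for every triple $(x,y,z)$ of the list.

\begin{theorem}[Opatrny \cite{Opa}]
It is NP-complete to decide whether an instance of the Betweenness problem is satisfiable.
\end{theorem}

Given $I$, we define a full system $S_I$ whose set of elements is $V$ and which has four keys for each triple $(x,y,z)$. Two of them have clasps with ends $\{x,y\}$ and $\{x,z\}$. The other two have clasps with ends $\{z,y\}$ and $\{z,x\}$. The keys are repeated in order to absorb the exception in Proposition \ref{sound}.

\begin{lemma}\label{between}
If $I$ is satisfiable, some linear order respects all the keys of $S_I$. Conversely, if some linear order respects all the keys of $S_I$ with at most one exception, then $I$ is satisfiable.
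\end{lemma}
\begin{proof}
Take an order of $V$ which satisfies $I$. For each triple $(x,y,z)$, insert its first two keys anywhere between $x$ and $y$, and the other two anywhere between $y$ and $z$. All the keys are respected.

For the converse, let $(x,y,z)$ be a triple. At least one of its first two keys is respected. This key has $x$ on one side and both $y$ and $z$ on the other, so $x$ is not between $y$ and $z$. In the same way, $z$ is not between $x$ and $y$. Hence $y$ is between $x$ and $z$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $d\ge 2$. There is a polynomial time algorithm which assigns to each instance $I$ of the Betweenness problem a finite $T_0$-space $Y$ of height $d$ with the following properties.
\begin{enumerate}
\item[(a)] The complex $\K(Y)$ is pure, shellable and collapsible.
\item[(b)] If $I$ is satisfiable, $\K(Y)$ is vertex decomposable and $1$-collapsible.
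\item[(c)] If $I$ is not satisfiable, $\K(Y)$ is evasive and it is not vertex decomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
For $d=2$ take $Y=X(S_I)$. If $I$ has $k$ triples, this space has $|V|+124k+3$ points, and it is clearly computable in polynomial time. Part (a) is Proposition \ref{always}. Part (b) follows from Lemma \ref{between}, Proposition \ref{complete} and Lemma \ref{peel}(b). If $\K(Y)$ is non-evasive, there is an ordering in which all the residual links are trees except for the last one, which is empty. By Proposition \ref{sound} and Lemma \ref{between}, $I$ is then satisfiable. This proves the first assertion of (c). The second one follows from (a) and Lemma \ref{vdne}.

Adding two incomparable points above all the points of a space raises its height by one and replaces its order complex by the suspension. We obtain the general case by doing this $d-2$ times and applying Lemmas \ref{susp} and \ref{vdne}.
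\end{proof}

In view of Remark \ref{np}, we deduce the following

\begin{corollary}\label{npc}
Let $d\ge 2$ and $n\ge 1$. Each of the following properties of $d$-dimensional complexes is NP-complete to decide: non-evasiveness, $n$-collapsibility and vertex decomposability. All three problems remain NP-hard for order complexes which are shellable and collapsible.
\end{corollary}

The bounds on $d$ and $n$ cannot be improved unless $\mathrm{P}=\mathrm{NP}$. In dimension one, the three problems amount to recognizing trees or connected graphs. For $n=0$, the uniqueness of cores \cite[Section 2]{BM2} implies that a strong collapsible complex is reduced to a point by any maximal sequence of deletions of vertices whose links are cones. As we mentioned, the hardness of vertex decomposability for general pure complexes was proved in \cite{GPPTW}. What is new about this property in Corollary \ref{npc} is the restriction on the input.

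\begin{corollary}
For every $d\ge 2$, it is NP-complete to decide whether a finite $T_0$-space of height $d$ is collapsible.
\end{corollary}
\begin{proof}
Hardness follows from Theorems \ref{bm} and \ref{main}. An order of removal of the points is a certificate, because contractibility of a finite space can be tested in polynomial time by computing its core \cite{Sto}.
\end{proof}

A graph is \textit{$n$-dismantlable} in the sense of \cite{FJ} exactly when its clique complex is $n$-collapsible. For $n=0$ these are the usual dismantlable graphs.

\begin{corollary}
For every $n\ge 1$, it is NP-complete to decide whether a graph is $n$-dismantlable, even for comparability graphs with no clique of four vertices.
\end{corollary}
\begin{proof}
The order complex of a space is the clique complex of its comparability graph, so hardness follows from Theorem \ref{main} with $d=2$. A certificate consists of an ordering of the vertices together with certificates of level $n-1$ for the residual links. For fixed $n$ it has polynomial size.
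\end{proof}

\section{Complexes which are far from being non-evasive}

An evasive complex might fail the definition at a single step. We show that the problem does not become easier if we only ask to recognize complexes which fail it at many steps.

\begin{definition}
The \textit{defect} $\delta(K)$ of a nonempty complex $K$ is the minimum, over all orderings of its vertices, of the number of vertices other than the last whose residual links are evasive.
\end{definition}

Thus $\delta(K)=0$ if and only if $K$ is non-evasive, and $\delta(K)$ is always smaller than the number of vertices.

\begin{theorem}\label{gap}
Let $\varepsilon>0$. Given a shellable and collapsible two-dimensional order complex $K$ with $N$ vertices, it is NP-hard to distinguish the case in which $K$ is vertex decomposable, and hence $\delta(K)=0$, from the case $\delta(K)\ge N^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
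Fix an integer $j\ge 1/\varepsilon$. Let $I$ be an instance of the Betweenness problem and let $s$ be the number of points of $X(S_I)$. Take $s^j$ copies of this space, identify all the points $u$, and identify all the points $w$. Since $u$ is minimal and $w$ is maximal in each copy, this creates no new order relations. The order complex $K$ of the resulting space consists of $s^j$ copies of $\K(X(S_I))$ which share only the edge $u\,w$. It has $N\le s^{j+1}$ vertices, so $s^j\ge N^{1-\varepsilon}$.

The triangles $\{u,h,w\}$ of the different copies can be glued one after another along $u\,w$. By Proposition \ref{always}, $K$ is then obtained by gluing further triangles, so it is shellable and collapsible. Note that the link in $K$ of a point other than $u$ and $w$ is its link in its own copy.

If $I$ is satisfiable, each copy peels to its triangle $\{u,h,w\}$ by Lemma \ref{between} and Proposition \ref{complete}. We can then delete all the points $h$ but one, as their links are edges. By Lemma \ref{peel}(b), $K$ is vertex decomposable and non-evasive.

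If $I$ is not satisfiable, consider any ordering of the vertices of $K$ and restrict it to one of the copies. By Proposition \ref{sound} and Lemma \ref{between}, this copy contains a point other than $u$ and $w$ whose residual link is nonempty and is not a tree. Such a point is not the last vertex, and its residual link is evasive. Different copies give different points. Hence $\delta(K)\ge s^j\ge N^{1-\varepsilon}$.
\end{proof}

Deleting vertices whose links are cones always leads to the same complex, up to isomorphism. As soon as all trees are allowed as links, even the size of the best outcome is out of reach.

\begin{corollary}
Let $\varepsilon>0$. For a $2$-complex $K$ with $N$ vertices, let $\mu(K)$ be the least number of vertices of a subcomplex which can be obtained from $K$ by successively deleting vertices with non-evasive links. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm approximates $\mu(K)$ within a factor $N^{1-\varepsilon}$.
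\end{corollary}
\begin{proof}
Completing a sequence of such deletions to an ordering of all the vertices shows that $\mu(K)\ge\delta(K)+1$. In the first case of Theorem \ref{gap} we have $\mu(K)=1$, and in the second one $\mu(K)>N^{1-\varepsilon}$.
\end{proof}

The link of the point $h$ in $X(S_I)$ is a large complete bipartite graph, so our complexes do not in general embed in three-dimensional space. This leaves the following problem open.

\begin{question}
Is it NP-complete to decide whether a two-dimensional simplicial complex embedded in $\mathbb{R}^3$ is non-evasive?
\end{question}

\end{document}
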